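# Long copies of $\ell_1$ in combinatorial Banach spaces: a proof by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodulin-Nadzieja, Marsy and Ryduchowski characterized the combinatorial Banach spaces containing $\ell_1(\lambda)$ in terms of measures of large Maharam type. We give a short elementary proof. The harder implication, which rested on a theorem of Pełczyński, follows by averaging the total variations of finitely many Hahn–Banach extensions. We also give short proofs of their theorems on $c_0(\lambda)$ and on equilateral sets in the spaces generated by Suslin trees.

## 1. Statements and previous work

Let $\mathcal F$ be a family of finite subsets of an infinite cardinal $\kappa$ that is closed under subsets and contains all singletons. The *combinatorial space* $X_{\mathcal F}$ is the completion of the real space $c_{00}(\kappa)$ under the norm
$$\|x\|=\sup_{F\in\mathcal F}\sum_{\alpha\in F}|x(\alpha)|.$$
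Its unit vectors are denoted by $e_\alpha$. Let $K$ be the closure of $\mathcal F$ in $\{0,1\}^\kappa$. Then $K$ is compact, and every finite subset of a member of $K$ belongs to $\mathcal F$.

Measures are finite Radon measures, and are positive unless called signed. The *type* of $\mu$ is the density character of $L_1(\mu)$.

The main theorem is the following.

**Theorem 1** ([1, Theorem 4.4]). *Let $\lambda\le\kappa$ be a cardinal with $\operatorname{cf}\lambda>\omega$. Then $X_{\mathcal F}$ contains an isomorphic copy of $\ell_1(\lambda)$ if and only if $K$ carries a measure of type at least $\lambda$.*

We also prove the two companion results announced in the abstract of [1].

**Theorem 2** ([1, Theorem 5.2]). *For $\lambda$ as above, the following are equivalent.*

1. *$X_{\mathcal F}$ contains an isomorphic copy of $c_0(\lambda)$.*
2. *Some bounded operator $c_0(\lambda)\to X_{\mathcal F}$ has range of density $\lambda$.*
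3. *There is $S\subseteq\kappa$ of cardinality $\lambda$ with $\sup\{|F|:F\in\mathcal F,\ F\subseteq S\}<\infty$.*

A set in a Banach space is *equilateral* if all distances between its distinct points are equal.

**Theorem 3** ([1, Theorem 9.12]). *Let $\mathcal F$ be the family of finite chains of a tree $T$ of height $\omega_1$. Then $X_{\mathcal F}$ has no uncountable equilateral set if and only if $T$ is Suslin, that is, has no uncountable chain or antichain.*

### Known proofs of Theorem 1

*From a measure to $\ell_1(\lambda)$.* The proof in [1] uses two measure-theoretic lemmas and a divergent series. A single integration suffices, and this is known. It appears in the proof of Theorem A(ii) of Hájek and Russo [2], who follow Argyros, Mercourakis and Negrepontis [3, Theorem 3.13]. We use their argument.

*From $\ell_1(\lambda)$ to a measure.* This is the substantial direction. In [1] it is deduced from Pełczyński's theorem [4] that $\ell_1(\lambda)\hookrightarrow X$ implies $L_1(\{0,1\}^\lambda)\hookrightarrow X^*$; see [5] for background. On that route one must first embed $L_1(\{0,1\}^\lambda)$ in $C(K)^*$, and then pass from this space of measures to a single measure of large type.

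A direct argument is also offered in [1], but it has a gap. Given an $\ell_1$-basis $(f_i)$ in $C(K)$, it takes any $\mu$ with $\int f_i\,d\mu=1$ for all $i$ and asserts that the $f_i$ are separated in $L_1(\mu)$. This fails for the coordinate functions on $K=\{0,1\}^\kappa$ and the point mass at $(1,1,\dots)$.

### What is new

The contribution is in the proofs.

- **Theorem 1.** Lemma 4 replaces both steps of the route through Pełczyński's theorem by one finite average. It uses only the Hahn–Banach, Riesz and Banach–Alaoglu theorems. It needs no structure theory of $L_1$-spaces, no summing operators and no infinite combinatorics. Certifying large type by the closed conditions $\int|f_i-f_j|\,d\mu\ge c$ is a known device, used for example by Krupski and Plebanek [6]. I do not know an earlier appearance of the averaging construction that meets these conditions.
- **Theorem 2.** The proof in [1] establishes point-countability of supports and then extracts a disjointly supported family. It is noted there that one can instead cite a theorem of Drewnowski [7]. Averaging over signs makes the extraction unnecessary.
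- **Theorem 3.** We keep the strategy of [1]. Its long step is a classical lemma of Baumgartner, Malitz and Reinhardt [8], proved in [1] through five auxiliary lemmas. We obtain it from one finite subcover. This is a compactness version of the usual ultrafilter proof.

No result of [1]–[8] is assumed. Section 5 explains why the complemented universality theorem of [1] is not reproved: it fails as stated.

Throughout, $\mathbb E$ denotes the average over all choices of signs $\varepsilon\in\{-1,1\}^I$ on a finite set $I$.

## 2. Proof of Theorem 1

**Lemma 4.** *Let $L$ be a compact Hausdorff space, and let $(f_i)_{i\in I}$ in $C(L)$ satisfy*
$$\sum_i|a_i|\le\Big\|\sum_i a_if_i\Big\|_\infty\qquad(a\in c_{00}(I)).$$
*Then there is a measure $\mu$ on $L$ of mass at most $1$ such that $\int|f_i-f_j|\,d\mu\ge1$ whenever $i\ne j$.*

*Proof.* The measures of mass at most $1$ form a weak\* compact set, and each required inequality defines a closed subset of it. We may therefore assume that $I$ is finite.

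For $\varepsilon\in\{-1,1\}^I$, the functional $\sum a_if_i\mapsto\sum a_i\varepsilon_i$ is well defined and has norm at most $1$. By the Hahn–Banach and Riesz theorems, there is a signed measure $\nu_\varepsilon$ with $\|\nu_\varepsilon\|\le1$ and $\int f_i\,d\nu_\varepsilon=\varepsilon_i$ for all $i$. Put $\mu=\mathbb E\,|\nu_\varepsilon|$. Then $\mu(L)\le1$, and for $i\ne j$,
$$\int|f_i-f_j|\,d\mu\ \ge\ \mathbb E\Big|\int(f_i-f_j)\,d\nu_\varepsilon\Big|\ =\ \mathbb E|\varepsilon_i-\varepsilon_j|\ =\ 1.\qquad\square$$

*Proof of Theorem 1.* Let $\chi_\alpha\in C(K)$ be the indicator of $\{A\in K:\alpha\in A\}$.

**From $\ell_1(\lambda)$ to a measure.** For $x\in c_{00}(\kappa)$ put $Jx=\sum_\alpha x(\alpha)\chi_\alpha$, so that $Jx(A)=\sum_{\alpha\in A}x(\alpha)$. Then
$$\|Jx\|_\infty\le\|x\|\le2\|Jx\|_\infty,$$
where the second inequality follows by splitting each $F\in\mathcal F$ according to the sign of $x$. So $J$ extends to an isomorphic embedding of $X_{\mathcal F}$ in $C(K)$.

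A copy of $\ell_1(\lambda)$ in $X_{\mathcal F}$ thus gives, after scaling, a family $(f_i)_{i<\lambda}$ in $C(K)$ as in Lemma 4. The resulting space $L_1(\mu)$ contains $\lambda$ points at mutual distances at least $1$. Hence $\mu$ has type at least $\lambda$.

**From a measure to $\ell_1(\lambda)$.** Let $\mu$ have type at least $\lambda$, and normalize it to have mass $1$. By the Stone–Weierstrass theorem, the polynomials in the $\chi_\alpha$ with rational coefficients are dense in $C(K)$, and hence in $L_1(\mu)$. As $\lambda$ is uncountable, at least $\lambda$ of the $\chi_\alpha$ must be nonzero in $L_1(\mu)$.

Since $\operatorname{cf}\lambda>\omega$, there are $\delta>0$ and $S\subseteq\kappa$ of cardinality $\lambda$ such that $\int\chi_\alpha\,d\mu\ge\delta$ for all $\alpha\in S$. For $x\in c_{00}(S)$,
$$\delta\|x\|_1\ \le\ \int_K\sum_{\alpha\in A}|x(\alpha)|\,d\mu(A)\ \le\ \|x\|\ \le\ \|x\|_1 .$$
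So $(e_\alpha)_{\alpha\in S}$ spans a copy of $\ell_1(\lambda)$. $\square$

## 3. Proof of Theorem 2

The implication (1)⇒(2) is trivial. If (3) holds with supremum $m$, then $\|x\|_\infty\le\|x\|\le m\|x\|_\infty$ on $c_{00}(S)$, which gives (1).

For (2)⇒(3), let $U$ be the operator, let $(u_i)$ be the unit vectors of its domain, and put
$$S_n=\{\alpha<\kappa:\ |(Uu_i)(\alpha)|\ge1/n\text{ for some }i\}\qquad(n\ge 1).$$
The range of $U$ lies in the closed span of $\{e_\alpha:\alpha\in\bigcup_nS_n\}$. Thus $|\bigcup_nS_n|\ge\lambda$, and since $\operatorname{cf}\lambda>\omega$, some $S_n$ has cardinality at least $\lambda$.

Let $F\in\mathcal F$ with $F\subseteq S_n$. Choose a witnessing index $i$ for each $\alpha\in F$, and let $I$ be the set of chosen indices, so that $|I|\le|F|$. For real numbers $(a_i)_{i\in I}$ and any $j\in I$,
$$|a_j|=\Big|\mathbb E\Big(\varepsilon_j\sum_{i\in I}\varepsilon_ia_i\Big)\Big|\le\mathbb E\Big|\sum_{i\in I}\varepsilon_ia_i\Big|.$$
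Applying this in each coordinate $\alpha\in F$ gives
$$\frac{|F|}{n}\ \le\ \mathbb E\sum_{\alpha\in F}\Big|\sum_{i\in I}\varepsilon_i(Uu_i)(\alpha)\Big|\ \le\ \|U\|\;\mathbb E\Big\|\sum_{i\in I}\varepsilon_iu_i\Big\|.\tag{$*$}$$
In $c_0(\lambda)$ the last norm is at most $1$, so $|F|\le n\|U\|$. Any subset of $S_n$ of cardinality $\lambda$ therefore satisfies (3). $\square$

## 4. Proof of Theorem 3

**Lemma 5** (Baumgartner–Malitz–Reinhardt). *Let $T$ be a tree without uncountable chains, let $n\ge1$, and let $(F_\xi)_{\xi<\omega_1}$ be pairwise disjoint $n$-element subsets of $T$. Then there are $\xi\ne\eta$ such that no point of $F_\xi$ is comparable with a point of $F_\eta$.*

*Proof.* The set $K$ of all chains is closed in $\{0,1\}^T$, so $K^n$ is compact. A union of $n$ chains is countable, so it misses some $F_\xi$. For fixed $\xi$, missing the finite set $F_\xi$ is an open condition on $K^n$. Hence there is a finite $E\subseteq\omega_1$ such that every union of $n$ chains misses some $F_\xi$ with $\xi\in E$.

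Only countably many nodes lie at or below a point of $\bigcup_{\xi\in E}F_\xi$. Choose $F_\eta$ containing none of them. The nodes at or below a point of $F_\eta$ form a union of $n$ chains, which misses some $F_\xi$ with $\xi\in E$. These $\xi$ and $\eta$ are as required. $\square$

We also use the standard $\Delta$-system lemma: every family of $\omega_1$ finite sets has an uncountable subfamily whose pairwise intersections all equal one set, called the root.

*Proof of Theorem 3.* The unit vectors indexed by a chain are at mutual distance $2$, and those indexed by an antichain are at mutual distance $1$. So if $T$ is not Suslin, there is an uncountable equilateral set.

Now let $T$ be Suslin, and suppose that there is an uncountable equilateral set. After scaling, we have $(x_\xi)_{\xi<\omega_1}$ with all mutual distances equal to $1$. Choose finitely supported vectors $y_\xi$ with rational coordinates and $\|x_\xi-y_\xi\|<1/6$.

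Apply the $\Delta$-system lemma to their supports. There are only countably many rational vectors supported on the root, and finitely supported rational vectors have rational norms. So, passing to an uncountable subfamily, we may write $y_\xi=w+z_\xi$, where the $z_\xi$ have the same norm $r$ and pairwise disjoint supports of the same size $n$. Then
$$\tfrac23<\|z_\xi-z_\eta\|<\tfrac43\qquad(\xi\ne\eta),$$
and in particular $n\ge1$.

By Lemma 5, there are $\xi\neq\eta$ such that no chain meets both $\operatorname{supp}z_\xi$ and $\operatorname{supp}z_\eta$. For this pair $\|z_\xi-z_\eta\|=r$, so $r>2/3$.

On the other hand, choose for each $\xi$ a chain $C_\xi\subseteq\operatorname{supp}z_\xi$ with $\sum_{t\in C_\xi}|z_\xi(t)|=r$. The nodes $\max C_\xi$ are distinct, and $T$ has no uncountable antichain, so $\max C_\xi$ and $\max C_\eta$ are comparable for some $\xi\ne\eta$. Then $C_\xi\cup C_\eta$ is a chain, so $\|z_\xi-z_\eta\|\ge2r$. Hence $r<2/3$, a contradiction. $\square$

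## 5. A remark on complemented universality

Theorems 7.1 and 7.2 of [1] assert that every space with an unconditional basis of size $\kappa$ (monotone, in 7.1) is isomorphic to a complemented subspace of a combinatorial space. Theorem 7.4 deduces that one combinatorial space serves for all of them if a $\kappa$-universal hypergraph exists. Inequality $(*)$ shows that these conclusions fail for every uncountable $\kappa$.

**Proposition 6.** *For uncountable $\Gamma$, the space $\ell_2(\Gamma)$ is not isomorphic to a complemented subspace of any $X_{\mathcal F}$.*

*Proof.* It suffices to show that $VU$ has separable range for all bounded operators $U:\ell_2(\Gamma)\to X_{\mathcal F}$ and $V:X_{\mathcal F}\to\ell_2(\Gamma)$.

Define $S_n$ as in Section 3. For $F\in\mathcal F$ with $F\subseteq S_n$, the derivation of $(*)$ is unchanged and now gives $|F|/n\le\|U\|\,|F|^{1/2}$. Thus $|F|\le M_n:=n^2\|U\|^2$. For every finite $I\subseteq S_n$ it follows that
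$$\sum_{\alpha\in I}\|Ve_\alpha\|_2^2=\mathbb E\Big\|V\sum_{\alpha\in I}\varepsilon_\alpha e_\alpha\Big\|_2^2\le\|V\|^2M_n^2 .$$
So $Ve_\alpha\ne0$ for only countably many $\alpha\in\bigcup_nS_n$. The range of $U$ lies in the closed span of $\{e_\alpha:\alpha\in\bigcup_nS_n\}$, so the range of $VU$ is separable. $\square$

This does not affect the existence of embeddings that are not required to be complemented.
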